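\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ffi}{\varphi}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}

\title{Specializations of matroid ideals and their resurgences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matroid configuration is defined by substituting forms for the variables in the Stanley-Reisner ideal of a matroid. We replace the hypothesis in the specialization theorems of Geramita, Harbourne, Migliore and Nagel by necessary and sufficient conditions, and we do the same for their formula for the resurgence of a hypersurface configuration. For properly meeting hypersurfaces of arbitrary degrees in $\PP^n$ we compute the asymptotic resurgence. If at least $n$ of them are hyperplanes, we find the resurgence and every containment of a symbolic power in an ordinary power. As an application, we answer a question of these authors by showing that specialization can lower the resurgence. For uniform matroids it drops by a factor less than $4$, and this constant is optimal. For arbitrary matroids the factor is unbounded. We also show that the degrees of the hypersurfaces do not always determine the resurgence.
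\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_0,\ldots,x_n]$ be a standard graded polynomial ring over an infinite field, and let $f_1,\ldots,f_s\in R$ be nonzero forms of positive degrees $d_1,\ldots,d_s$. Let $I\subset S=k[y_1,\ldots,y_s]$ be the Stanley-Reisner ideal of a matroid, of codimension $c$. Substituting $f_i$ for $y_i$ turns $I$ into an ideal $J\subset R$, its {\em specialization}. The main theorems of Geramita, Harbourne, Migliore and Nagel \cite[Theorems 3.3 and 3.6]{GHMN} assume that any $c+1$ of the $f_i$ form a regular sequence. They say that the symbolic powers of $I$, their decompositions and their minimal free resolutions then specialize to those of $J$. For a uniform matroid, $J$ defines a {\em hypersurface configuration}, the union of the complete intersections cut out by $c$ of the forms. Linear forms give the star configurations of \cite{GHM}.

It is natural to ask whether the containments between symbolic and ordinary powers are also unchanged. They are measured by the {\em resurgence} \cite{BH} and the {\em asymptotic resurgence} \cite{GHVT},
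\[
\rho(J)=\sup\Big\{\frac mr : J^{(m)}\not\subseteq J^r\Big\},\qquad
\hr(J)=\sup\Big\{\frac mr : J^{(mt)}\not\subseteq J^{rt}\text{ for all }t\gg0\Big\}.
\]
One has $\rho(J)\le\rho(I)$, and \cite[Question 4.7]{GHMN} asks whether equality always holds. For a uniform matroid $\rho(I)=c(s-c+1)/s$ by \cite{LM}. In \cite[Theorem 4.8]{GHMN} the same value is obtained for $\rho(J)$ if all the $f_i$ together form a regular sequence, or if they all have the same degree.

Much has since been learned about these ideals. For instance: \cite{B+} and \cite{Ma} give Betti numbers of symbolic powers for uniform matroids; \cite{MN1} and \cite{MN2} describe generators and resolutions for all matroids; \cite{BTX} treats ordinary powers of linear star configurations; \cite{DFKT}, \cite{MN1} and \cite{Hu} bound resurgences of matroid configurations; \cite{DFKT} computes $\hr$ for configurations of points coming from perfect matroid designs; and \cite{DFK} studies $\hr(I)$ for the monomial ideals themselves, and announces further work on certain configurations. The formula of \cite{LM} is reproved in \cite{Hu} and applied there to the associated configurations; we shall see that such a step needs a hypothesis on the forms. We know of no earlier answer to the question above, and of no formula covering hypersurfaces of arbitrary degrees.

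The purpose of this paper is to find the exact range of validity of the theorems of \cite{GHMN}, and to compute what happens outside it. In \S2 we allow arbitrary forms. The resolutions specialize if and only if $J$ has codimension $c$. In that case the symbolic powers specialize if and only if $J$ is generically a complete intersection (Theorem \ref{thm:spec}).

In \S3 we describe the asymptotic resurgence of any matroid configuration. We deduce that, for $2\le c<s$, a hypersurface configuration has resurgence $c(s-c+1)/s$ if and only if
\[
(f_1\cdots f_s)^N\notin(f_1,\ldots,f_s)^{sN+1}\quad\text{for all }N\ge1
\]
(Theorem \ref{thm:iff}). Say that the forms {\em meet properly} if any $n+1$ or fewer of them form a regular sequence. For such forms the condition says that at most $n$ of the degrees are smaller than the largest one.

The main new argument is in \S4. For properly meeting forms with $s>n$ and $d_1\le\cdots\le d_s$, we give a necessary and a sufficient numerical condition for $J^{(m)}\subseteq J^r$. They differ only by the constant $\eps=\sum_{i\le n}(d_i-1)$ (Theorem \ref{thm:cont}). It follows that
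\[
\hr(J)=\max_{n<j\le s,\ 1\le h\le c}\ \frac{h\,\sigma_{s-c+1}(\lambda_j)}{\sigma_{s-c+h}(\lambda_j)},
\qquad \lambda_j=(\underbrace{d_j,\ldots,d_j}_{n},d_{n+1},\ldots,d_s),
\]
where $\sigma_l$ denotes the sum of the $l$ smallest entries. This number is also $\rho(J)$ whenever $\eps\le\gcd(d_{n+1},\ldots,d_s)$.

Applications are collected in \S5. Nine points in the plane give a negative answer to \cite[Question 4.7]{GHMN}, and we determine whether the resulting drop is bounded, both for uniform and for arbitrary matroids. When $\eps$ exceeds the greatest common divisor above, we obtain in general only bounds for $\rho(J)$. We show that this cannot be avoided: there is no formula for the resurgence in terms of the degrees.

\section{Symbolic powers under arbitrary specializations}

Let $\Delta$ be a matroid on $[s]=\{1,\ldots,s\}$, viewed as a simplicial complex of dimension $s-1-c$ with $c\ge1$, and put $I=I_\Delta$. We write $y_U=\prod_{i\in U}y_i$ and $y^a=\prod_i y_i^{a_i}$, and similarly $f_U$ and $f^a$. For a vector $a$ we put $a(U)=\sum_{i\in U}a_i$ and $|a|=a([s])$. The ideal $I$ is generated by the $y_C$, where $C$ is a circuit. A {\em cobasis} is the complement of a facet, and
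\[
I^{(m)}=\bigcap_{B\text{ a cobasis}}P_B^m,\qquad P_B=(y_i : i\in B).
\]
Each $S/I^{(m)}$ is Cohen-Macaulay by \cite{MT} and \cite{V}. The {\em nullity} of $U\subseteq[s]$ is $\nu(U)=|U|-\operatorname{rank}U=\min_B|U\cap B|$.

We need two facts about these monomial ideals. The first is part of \cite[Theorem 3.7]{MN1} (see also \cite{DFKT}), and the second follows from \cite{TT} when $m\ge3$. We include the short proofs.

\begin{lem}\label{lem:gens}
The ideal $I^{(m)}$ is generated by the products $y_{U_1}\cdots y_{U_p}$ with all $\nu(U_h)\ge1$ and $\sum_h\nu(U_h)\ge m$.
\end{lem}

\begin{proof}
These products lie in $I^{(m)}$, since $y_U\in I^{(\nu(U))}$. Conversely, let $y^a\in I^{(m)}$ and $U_h=\{i: a_i\ge h\}$, so that $y^a=\prod_{h\ge1} y_{U_h}$. The $U_h$ form a chain, so some facet contains a maximal independent subset of each of them. Its complement $B$ satisfies $m\le a(B)=\sum_h\nu(U_h)$. Now discard the factors of nullity zero.
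\end{proof}

\begin{lem}\label{lem:ci}
Let $m\ge2$. Then $I^{(m)}=I^m$ if and only if $I$ is a complete intersection.
\end{lem}

\begin{proof}
Powers of a complete intersection are unmixed. If $I$ is not a complete intersection, then two distinct circuits $C,C'$ meet. Fix $C$, choose such a $C'$ with $C'\setminus C$ minimal, and put $U=C\cup C'$. As $U$ contains two circuits, $\nu(U)\ge2$. Hence $y_Uy_C^{m-2}\in I^{(m)}$.

Every circuit in $U$ other than $C$ meets $C$, because $U\setminus C\subsetneq C'$ is independent. By minimality it contains $U\setminus C$. So if the monomials of $m$ circuits have a product dividing $y_Uy_C^{m-2}$, then at most one of these circuits differs from $C$, and all $m$ of them share an element of $C$. But the corresponding variable has exponent $m-1$. Thus $y_Uy_C^{m-2}\notin I^m$.
\end{proof}

Grade $S$ by $\deg y_i=d_i$ and define $\ffi:S\to R$ by $y_i\mapsto f_i$. As in \cite{GHMN}, $\ffi_*(L)$ denotes the extension to $R$ of an ideal $L\subseteq S$. The ideal $J=\ffi_*(I)$ has the same radical as $\bigcap_B\ffi_*(P_B)$. So its codimension is at most $c$, with equality exactly when each cobasis indexes a regular sequence. Part (1) of the next result is an instance of the principle of generic perfection \cite{EN}.

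\begin{thm}\label{thm:spec}
Let $f_1,\ldots,f_s$ be any nonzero forms of positive degree, and let $\F_m$ be a graded minimal free resolution of $S/I^{(m)}$.
\begin{enumerate}
\item For each $m\ge1$, the complex $\F_m\otimes_SR$ is acyclic if and only if $J$ has codimension $c$. It is then a graded minimal free resolution of $R/\ffi_*(I^{(m)})$, and this ring is Cohen-Macaulay.
\end{enumerate}
Assume now that $J$ has codimension $c$.
\begin{enumerate}
\item[(2)] For each $m\ge1$, we have $\ffi_*(I^{(m)})=\bigcap_B\ffi_*(P_B)^m$ if and only if $\ffi_*(P_B)$ and $\ffi_*(P_{B'})$ have no common minimal prime whenever $B\ne B'$.
\item[(3)] For each $m\ge2$, we have $\ffi_*(I^{(m)})=J^{(m)}$ if and only if $J_\pp$ is a complete intersection for every minimal prime $\pp$ of $J$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $J_m=\ffi_*(I^{(m)})$; it has the same radical as $J$. Let $T=R[y_1,\ldots,y_s]$ and $M=T/I^{(m)}T$, a graded Cohen-Macaulay module of dimension $n+1+s-c$. The homogeneous elements $y_i-f_i$ form a $T$-regular sequence with quotient $R$. Hence
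\[
H_i(\F_m\otimes_SR)\cong\operatorname{Tor}_i^T(M,R)\cong H_i(y_1-f_1,\ldots,y_s-f_s;M).
\]
This Koszul homology vanishes for all $i>0$ if and only if the sequence is $M$-regular. As $M$ is Cohen-Macaulay, that happens if and only if the quotient $R/J_m$ has dimension $n+1-c$, and the quotient is then Cohen-Macaulay. The resolution is minimal because all $d_i>0$. This proves (1).

The same argument gives the identity of Hilbert series
\[
H_{R/J_m}(z)=H_{S/I^{(m)}}(z)\,\frac{\prod_i(1-z^{d_i})}{(1-z)^{n+1}},
\]
and the corresponding identity for each $P_B^m$. The cokernel of the injection $S/I^{(m)}\to\bigoplus_BS/P_B^m$ has codimension greater than $c$. Comparing leading terms at $z=1$, we get
\[
\deg R/J_m=\sum_B\deg R/\ffi_*(P_B)^m.
\]
Put $L=\bigcap_B\ffi_*(P_B)^m$. The ideals $J_m\subseteq L$ are unmixed of codimension $c$, so they are equal if and only if their degrees agree. By the last formula, this means that the cokernel of $R/L\to\bigoplus_BR/\ffi_*(P_B)^m$ has codimension greater than $c$. That cokernel is supported exactly at the primes containing $\ffi_*(P_B)$ for at least two cobases $B$. This proves (2).

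By (1), $\operatorname{Tor}_1^S(S/I^{(m)},R)=0$, so $J_m\cong I^{(m)}\otimes_SR$. In particular,
\[
J\cong I\otimes_SR\qquad\text{and}\qquad J_m/J^m\cong(I^{(m)}/I^m)\otimes_SR.
\]
As $J$ and $J_m$ are unmixed, $J_m=J^{(m)}$ if and only if $(J_m/J^m)_\pp=0$ for each minimal prime $\pp$ of $J$. Let $\qq=\ffi^{-1}(\pp)$. By Nakayama's lemma, $(J_m/J^m)_\pp=0$ if and only if $(I^{(m)}/I^m)_\qq=0$, and $J_\pp$ and $I_\qq$ have the same number of generators. Put $A=\{i:y_i\in\qq\}$. The ordinary and symbolic powers of $I_\qq$ are extended from those of the Stanley-Reisner ideal of the link of $[s]\setminus A$, a matroid on $A$, along the flat local map $k[y_i:i\in A]_{(y_i:\,i\in A)}\to S_\qq$. So Lemma \ref{lem:ci} shows that $(I^{(m)}/I^m)_\qq=0$ if and only if $I_\qq$ is generated by $c$ elements. This proves (3).
\end{proof}

\begin{rem}
The hypothesis of \cite{GHMN} implies that $J$ has codimension $c$ and that the condition in (2) holds. The latter implies the condition in (3). These conditions are all different. In $k[x,y,z]$, specializing $(y_1y_2y_3,y_4)$ by $x,y,x+y,z$ satisfies the condition in (2) but not the hypothesis of \cite{GHMN}. Specializing $(y_1y_2)$ by $x,x$ satisfies the condition in (3) but not that in (2). Specializing $(y_1y_2,y_1y_3,y_2y_3)$ by $x,y,x+y$ satisfies only the condition in (1).
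\end{rem}

\section{The asymptotic resurgence of a matroid configuration}

From now on $J$ has codimension $c$ and is generically a complete intersection. Thus $J^{(m)}=\ffi_*(I^{(m)})$ for all $m$, and $I^{(m)}\subseteq I^r$ implies $J^{(m)}\subseteq J^r$. Write $\lambda=(d_1,\ldots,d_s)$ and $\mm=(x_0,\ldots,x_n)$.

For $w\in\RR^s_{\ge0}$ put
\[
\alpha_w(m)=\min\{w\cdot a: y^a\in I^{(m)}\},\qquad
\ha_w=\min_{\nu(U)\ge1}\frac{w(U)}{\nu(U)}.
\]
Both are continuous in $w$. Lemma \ref{lem:gens} gives
\begin{equation}\label{eq:wald}
\alpha_w(m)\ge m\,\ha_w\qquad\text{and}\qquad\lim_{m\to\infty}\alpha_w(m)/m=\ha_w.
\end{equation}
If $\alpha_w(1)>0$, then $\ha_w>0$, and we set $\theta(w)=\alpha_w(1)/\ha_w$.

By a {\em valuation} we mean a real valuation of the fraction field of $R$ that is nonnegative on $R$. Its {\em value vector} is $w=(v(f_1),\ldots,v(f_s))$, and $v(J^{(m)})=\alpha_w(m)$. Let $W\subseteq\RR^s_{\ge0}$ be the closure of the set of value vectors. By continuity,
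\begin{equation}\label{eq:nec}
J^{(m)}\subseteq J^r\quad\Longrightarrow\quad\alpha_w(m)\ge r\,\alpha_w(1)\ \text{ for all }w\in W.
\end{equation}

We recall two facts about a nonzero proper ideal $\fa\subset R$ (see \cite[Chapters 10 and 13]{HS}). It has finitely many Rees valuations $v$; they satisfy $v(\fa)>0$, and $g\in\overline{\fa^r}$ if and only if $v(g)\ge r\,v(\fa)$ for all of them. Moreover, $\overline{\fa^{r+n}}\subseteq\fa^r$ by the Brian\c{c}on-Skoda theorem. The next proposition is the valuative formula of DiPasquale, Francisco, Mermin and Schweig \cite{DFMS}, made explicit in our setting.

\begin{prop}\label{prop:val}
We have $\hr(J)=\max\{\theta(w): w\in W,\ \alpha_w(1)>0\}$, and the maximum is attained at a value vector. Moreover, $J^{(m)}\subseteq J^r$ whenever $m\ge\hr(J)(r+n)$.
\end{prop}

\begin{proof}
If $w\in W$ and $m/r<\theta(w)$, then $\alpha_w(mt)<rt\,\alpha_w(1)$ for $t\gg0$ by \eqref{eq:wald}. So $\hr(J)\ge\theta(w)$ by \eqref{eq:nec}. Let $\theta_0$ be the maximum of $\theta$ on the value vectors of the Rees valuations of $J$. If $m\ge\theta_0(r+n)$, then \eqref{eq:wald} gives $v(J^{(m)})\ge(r+n)v(J)$ for each Rees valuation $v$. Hence $J^{(m)}\subseteq\overline{J^{r+n}}\subseteq J^r$. It follows that $\hr(J)\le\theta_0$.
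\end{proof}

\begin{prop}\label{prop:cone}
If the forms meet properly, then
\[
W=\{t\lambda+e : t\ge0,\ e\in\RR^s_{\ge0}\text{ has at most $n$ nonzero entries}\}.
\]
In particular, $\hr(J)$ then depends only on $\Delta$, $\lambda$ and $n$.
\end{prop}

\begin{proof}
The set on the right is closed, and it is all of $\RR^s_{\ge0}$ if $s\le n+1$. After adjoining general linear forms, we may assume $s\ge n+1$.

Let $v$ be a valuation and $t=v(\mm)$. Then $v(f_i)\ge td_i$ for all $i$. Any $n+1$ of the forms generate an $\mm$-primary ideal. If the inequality were strict for $n+1$ indices, we would therefore get $v(x_l^N)>Nt$ for all $l$ and large $N$, which is absurd. This gives one inclusion.

Conversely, it suffices to realize $t\lambda+e$ when $t>0$ and the support $T$ of $e$ has exactly $n$ elements. Pick $j\notin T$. Then $R$ is finite over the polynomial ring $R'=k[f_i: i\in T\cup\{j\}]$. Take the monomial valuation on $R'$ with $v(f_i)=td_i+e_i$ for $i\in T\cup\{j\}$, and extend it to the fraction field of $R$. A form of degree $l$ in $R'$ has value at least $lt$. Each variable of $R$ satisfies a homogeneous monic equation over $R'$, so it has value at least $t$. Thus $v$ is nonnegative on $R$, and $v(f_j)=td_j$ forces $v(\mm)=t$. Since $v(f_i)>td_i$ for the $n$ indices in $T$, the previous paragraph gives $v(f_i)=td_i$ for all $i\notin T$.
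\end{proof}

We now turn to uniform matroids. Let $2\le c<s$ and put
\[
q=s-c+1.
\]
(For $c=1$ or $c=s$ one only gets complete intersections.) Let $I=I_{s,c}$ be generated by all squarefree monomials that are products of $q$ variables. If any $c+1$ of the $f_i$ form a regular sequence, then $J$ is the ideal of a hypersurface configuration, also called a {\em $\lambda$-configuration of codimension $c$}. Recall that $\sigma_l(w)$ is the sum of the $l$ smallest entries of $w$. Since $\nu(U)=\max\{0,|U|-q+1\}$, Lemma \ref{lem:gens} gives
\begin{align}
\alpha_w(m)&=\min\Big\{\sum_i\sigma_{q+h_i-1}(w) : \sum_ih_i=m,\ 1\le h_i\le c\Big\},\label{eq:alpha}\\
\theta(w)&=\max_{1\le h\le c}\frac{h\,\sigma_q(w)}{\sigma_{q+h-1}(w)}.\label{eq:theta}
\end{align}
The power $I^r$ is generated by the $y^u$ with $u$ in
\[
\mathcal B_r=\{u\in\mathbb Z^s : |u|=qr,\ 0\le u_i\le r\text{ for all }i\}.
\]
Indeed, if we list the variables of such a $y^u$ in order, with repetitions, and deal them cyclically into $r$ piles, then each pile is a generator of $I$.

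\begin{lem}\label{lem:small}
Let $y^a$ be a minimal generator of $I_{s,c}^{(m)}$ that is not in $I_{s,c}^r$. Then $a_i\le r-1$ for all $i$, and $sm/c\le|a|<qr$. In particular, $I_{s,c}^{(m)}\subseteq I_{s,c}^r$ whenever $m/r\ge cq/s$.
\end{lem}

\begin{proof}
Membership in the symbolic power means $\sigma_c(a)\ge m$, which implies $|a|\ge sm/c$. By minimality no entry of $a$ exceeds the $c$-th smallest one, so the $q$ largest entries are equal. As $y^a\notin I^r$, they are less than $r$. If $|a|\ge qr$, then $y^a$ would be divisible by some $y^u$ with $u\in\mathcal B_r$.
\end{proof}

The following result gives the exact scope of the formula in \cite[Theorem 4.8]{GHMN}. The passage from $\hr$ to $\rho$ in its proof follows an idea of DiPasquale and Drabkin \cite{DD}.

\begin{thm}\label{thm:iff}
Let $J$ be the ideal of any hypersurface configuration of codimension $c$, where $2\le c<s$. The following conditions are equivalent.
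\begin{enumerate}
\item $\rho(J)=c(s-c+1)/s$.
\item $\hr(J)=c(s-c+1)/s$.
\item Some valuation satisfies $v(f_1)=\cdots=v(f_s)>0$.
\item $(f_1\cdots f_s)^N\notin(f_1,\ldots,f_s)^{sN+1}$ for all $N\ge1$.
\end{enumerate}
If the forms meet properly, these conditions hold if and only if at most $n$ of the $d_i$ are smaller than $\max_id_i$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:small}, $\hr(J)\le\rho(J)\le cq/s$. So (2) implies (1). Suppose $\hr(J)<\gamma<cq/s$. If $J^{(m)}\not\subseteq J^r$, then $m<\hr(J)(r+n)$ by Proposition \ref{prop:val}, so only finitely many such pairs have $m/r>\gamma$. Each of them has $m/r<cq/s$ by Lemma \ref{lem:small}. Hence $\rho(J)<cq/s$, and (1) implies (2).

The averages $\sigma_l(w)/l$ do not decrease with $l$. So, if $\sigma_q(w)>0$,
\[
\frac{h\,\sigma_q(w)}{\sigma_{q+h-1}(w)}\le\frac{hq}{q+h-1}\le\frac{cq}{s}.
\]
As $2\le q<s$, equality holds throughout if and only if $h=c$ and all entries of $w$ are equal. By \eqref{eq:theta} and Proposition \ref{prop:val}, (2) is equivalent to (3), and also to $(1,\ldots,1)\in W$. For properly meeting forms, Proposition \ref{prop:cone} turns the latter into the stated condition on the degrees.

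Finally, put $F=f_1\cdots f_s$ and $\fa=(f_1,\ldots,f_s)$. A valuation as in (3) has $v(F^N)<v(\fa^{sN+1})$, which gives (4). If (3) fails, then $v(F)>s\,v(\fa)$ for each Rees valuation of $\fa$. Then $F^N\in\overline{\fa^{sN+1+n}}\subseteq\fa^{sN+1}$ for $N\gg0$.
\end{proof}

\section{Containments for a $\lambda$-configuration of codimension $c$}

In this section $2\le c\le n<s$, the forms meet properly, $d_1\le\cdots\le d_s$, and $J=\ffi_*(I_{s,c})$. (If $s\le n$, properly meeting forms are a regular sequence, and \cite{GHMN} applies.) Put
\[
\eps=\sum_{i=1}^n(d_i-1),\qquad
\lambda_j=(\underbrace{d_j,\ldots,d_j}_{n},d_{n+1},\ldots,d_s)\quad(n<j\le s).
\]
We abbreviate $\alpha_{\lambda_j}(m)$ to $\alpha_j(m)$. These integers are given by \eqref{eq:alpha}, and $\alpha_j(1)=\sigma_q(\lambda_j)$.

\begin{thm}\label{thm:cont}
For all positive integers $m$ and $r$ we have the following facts.
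\begin{enumerate}
\item If $J^{(m)}\subseteq J^r$, then $\alpha_j(m)\ge r\,\alpha_j(1)$ for all $n<j\le s$.
\item If $\alpha_j(m)\ge r\,\alpha_j(1)+\eps$ for all $n<j\le s$, then $J^{(m)}\subseteq J^r$.
\end{enumerate}
In particular, if at least $n$ of the forms are linear, the inequalities in {\rm(1)} are equivalent to $J^{(m)}\subseteq J^r$.
\end{thm}

As in the criterion of Bocci and Harbourne \cite{BH}, we pass from local to global membership in a degree where an ideal is saturated. However, we do not use $J^r$ itself. For each degree we select a subideal of $J^r$ that is saturated in that degree, and then show that it is still large enough.

For $u\in\mathcal B_r$ let $\mu(u)=\max\{i:u_i>0\}$ and $A(u)=\{i<\mu(u):u_i<r\}$. For an integer $D$ define
\[
X_D=\Big\{u\in\mathcal B_r : D-\lambda\cdot u\ge\sum_{i\in A(u)}(d_i-1)\Big\},\qquad
K=(f^u:u\in X_D)\subseteq J^r.
\]
The filtration in the next proof is the one familiar for stable monomial ideals and their versions with bounded exponents \cite{EK,GHP}.

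\begin{lem}\label{lem:sat}
The ideals $K$ and $K^{\sat}=K:\mm^\infty$ agree in degree $D$.
\end{lem}

\begin{proof}
Write $u'\prec u$ if $u'_l<u_l$ at the last index $l$ where the vectors differ. Fix $u\in X_D$, and put $A=A(u)$ and $K_{\prec u}=(f^{u'}:u'\in X_D,\ u'\prec u)$. The total order $\prec$ gives a filtration of $K$ with quotients $(R/L_u)(-\lambda\cdot u)$, where $L_u=K_{\prec u}:f^u$.

For $i\in A$, let $u'$ arise from $u$ by adding $1$ to the $i$-th entry and subtracting $1$ from the $\mu(u)$-th entry. Then $u'\in\mathcal B_r$, $\lambda\cdot u'\le\lambda\cdot u$ and $A(u')\subseteq A$. So $u'\in X_D$ and $u'\prec u$. This shows that $L_u\supseteq(f_i:i\in A)$.

On the other hand, let $u'\prec u$ be any element of $X_D$, and let $l$ be the last index where they differ. Then $l\le\mu(u)$. As $|u'|=|u|$, there is an $i<l$ with $u_i<u'_i\le r$, and so $i\in A$. Therefore
\[
K_{\prec u}\subseteq(f_i^{u_i+1}:i\in A).
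\]
Suppose $|A|\le n$. Then the $f_i$ with $i\in A$, together with any one further form, are a regular sequence. Hence
\[
L_u\subseteq(f_i^{u_i+1}:i\in A):f^u=(f_i^{u_i+1}:i\in A):\prod_{i\in A}f_i^{u_i}=(f_i:i\in A),
\]
and equality holds.

We claim that $H^1_\mm(R/L_u)$ vanishes in degree $D-\lambda\cdot u$. If $|A|>n$, then $R/L_u$ has finite length. If $|A|<n$, it has depth at least two. If $|A|=n$, it is a one-dimensional complete intersection, whose first local cohomology vanishes in degrees at least $\sum_{i\in A}(d_i-1)$; here we use the definition of $X_D$. This proves the claim. The filtration now gives $H^1_\mm(K)_D=0$. Since $R$ has depth at least two, $H^1_\mm(K)\cong K^{\sat}/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Each $\lambda_j$ lies in $W$ by Proposition \ref{prop:cone}, so (1) follows from \eqref{eq:nec}.

For (2), let $y^a$ be a minimal generator of $I^{(m)}$. We must show that $f^a\in J^r$. By Lemma \ref{lem:small} we may assume
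\begin{equation}\label{eq:a}
a_i\le r-1\ \text{ for all }i,\qquad |a|<qr.
\end{equation}
The ideal $I^{(m)}$ is symmetric in the variables. So the hypothesis gives
\begin{equation}\label{eq:hyp}
w\cdot a\ge r\,\sigma_q(w)+\eps\quad\text{for every permutation $w$ of any $\lambda_j$}.
\end{equation}
Put $D=\lambda\cdot a$. We shall prove the following statement.
\begin{quote}
For every $n$-element subset $T\subset[s]$ there is a $u\in X_D$ with $u_i\le a_i$ for all $i\in T$.
\end{quote}
This suffices. Indeed, a homogeneous prime $\pp\ne\mm$ contains at most $n$ of the forms. If $T$ includes their indices, then $f^u$ divides $f^a$ in $R_\pp$. So $f^a\in K^{\sat}$, and Lemma \ref{lem:sat} gives $f^a\in K\subseteq J^r$.

Fix $T$. Put $\kappa_i=a_i$ for $i\in T$ and $\kappa_i=r$ for $i\notin T$. We first check that $|\kappa|\ge qr$. Let $w$ be a permutation of $\lambda_s$ with $w_i=d_s$ for $i\in T$. Then $\sigma_q(w)=(n-c+1)d_s+w([s]\setminus T)$, while $w\cdot a\le d_s\,a(T)+r\,w([s]\setminus T)$. So \eqref{eq:hyp} gives $a(T)\ge(n-c+1)r$, which is the required inequality.

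Consequently there are an index $j$ and a vector $u\in\mathcal B_r$ with
\[
u_i=\kappa_i\ \ (i<j),\qquad 0<u_j\le\kappa_j,\qquad u_i=0\ \ (i>j).
\]
It remains to show that $u\in X_D$. By \eqref{eq:a}, the set $A=A(u)$ equals $T\cap[j-1]$. Put $N=[j-1]\setminus T$ and $t=d_j$. Then
\begin{equation}\label{eq:gap}
D-\lambda\cdot u=\lambda\cdot a+\sum_{i\in A}a_i(t-d_i)+r\sum_{i\in N}(t-d_i)-qrt.
\end{equation}

Assume first that $j\le n$, and put $t'=d_{n+1}$. The $i$-th entry of $\lambda_{n+1}$ is $\max\{t',d_i\}$, so $\sigma_q(\lambda_{n+1})\ge qt'$. Using \eqref{eq:a}, \eqref{eq:hyp} and \eqref{eq:gap}, we get
\begin{align*}
D-\lambda\cdot u&\ge\sum_ia_i\max\{t,d_i\}-qrt
\ge\lambda_{n+1}\cdot a-|a|(t'-t)-qrt\\
&\ge\lambda_{n+1}\cdot a-qrt'\ge\eps.
\end{align*}
As $A\subseteq[n]$, this gives $u\in X_D$.

Assume now that $j>n$. Write $N=\{i_1<i_2<\cdots\}$ and define $w$ by
\[
w_i=t\ \ (i\in A),\qquad w_{i_h}=d_{\min\{n+h,\,j\}}\ \ (1\le h\le|N|),\qquad w_i=d_i\ \ (i\ge j).
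\]
The entries indexed by $N$ are $d_{n+1},\ldots,d_{j-1}$ and $n-|A|$ copies of $t$. So $w$ is a permutation of $\lambda_j$. Since $i_h\le h+|A|\le h+n$, we have $d_i\le w_i\le t$ for $i\in N$. Put $E=\sum_{i\in N}(w_i-d_i)$. Adding up the entries gives
\begin{equation}\label{eq:E}
E=(n-|A|)\,t+\sum_{i\in A}d_i-\sum_{i=1}^nd_i\ \ge\ \sum_{i\in A}(d_i-1)-\eps.
\end{equation}
The entries of $w$ outside $N$ are at least $t$, so
\[
\sigma_q(w)\ge qt-\sum_{i\in N}(t-w_i)=qt-\sum_{i\in N}(t-d_i)+E.
\]
Also, by \eqref{eq:a},
\[
w\cdot a\le\lambda\cdot a+\sum_{i\in A}a_i(t-d_i)+(r-1)E.
\]
Substituting the last two estimates in \eqref{eq:gap}, and then using \eqref{eq:hyp} and \eqref{eq:E}, we obtain
\[
D-\lambda\cdot u\ge w\cdot a-r\,\sigma_q(w)+E\ge\eps+E\ge\sum_{i\in A}(d_i-1).
\]
Thus $u\in X_D$ in this case too.
\end{proof}

\begin{cor}\label{cor:formula}
With the assumptions of this section, put
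\[
\Theta=\max_{n<j\le s,\ 1\le h\le c}\ \frac{h\,\sigma_q(\lambda_j)}{\sigma_{q+h-1}(\lambda_j)}.
\]
\begin{enumerate}
\item $\hr(J)=\Theta$.
\item $\displaystyle\Theta\le\rho(J)\le\Theta\Big(1+\frac{\eps}{2qd_{n+1}}\Big)$.
\item If $\eps\le\gcd(d_{n+1},\ldots,d_s)$, then $\rho(J)=\Theta$. This applies whenever at least $n$ of the forms are linear.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:theta}, $\Theta=\max_j\theta(\lambda_j)$. So $\Theta\le\hr(J)\le\rho(J)$ by Propositions \ref{prop:val} and \ref{prop:cone}. By \eqref{eq:wald} we have $\alpha_j(m)\ge m\,\alpha_j(1)/\Theta$, and clearly $\alpha_j(1)\ge qd_{n+1}$. Hence Theorem \ref{thm:cont} gives
\[
J^{(m)}\subseteq J^r\quad\text{whenever}\quad m\ge\Theta\Big(r+\frac{\eps}{qd_{n+1}}\Big).
\]
This proves (1). It also proves (2), because a containment can fail only if $r\ge2$. If $m/r>\Theta$, then each $\alpha_j(m)-r\,\alpha_j(1)$ is a positive multiple of $\gcd(d_{n+1},\ldots,d_s)$. So (3) follows from Theorem \ref{thm:cont} as well.
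\end{proof}

\begin{example}\label{exa:codim2}
Let $c=2$. Then $\theta(\lambda_j)=\max\{1,\ 2-2d_s/|\lambda_j|\}$, which is largest for $j=s$. Thus
\[
\Theta=2-\frac{2d_s}{nd_s+d_{n+1}+\cdots+d_s}.
\]
\end{example}

\section{Applications}

We start by answering \cite[Question 4.7]{GHMN}.

\begin{example}\label{exa:nine}
Take the three coordinate lines and a general conic in $\PP^2$. Their pairwise intersections are nine reduced points, whose ideal $J$ is a specialization of $I_{4,2}$. Here $\lambda=(1,1,1,2)$ and $\eps=0$. By Corollary \ref{cor:formula} and Example \ref{exa:codim2},
\[
\rho(J)=\frac{10}{7}<\frac32=\rho(I_{4,2}).
\]
More generally, $s\ge4$ properly meeting plane curves with $d_1=d_2=1$ give $\rho(J)=2-2/(3+\xi)$, where $\xi=(d_3+\cdots+d_{s-1})/d_s$. So every rational number in the interval $(4/3,\ 2-2/s]$ is the resurgence of a specialization of the single ideal $I_{s,2}$.
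\end{example}

One might hope that $\rho(J)=\Theta$ for all properly meeting forms, or at least that $\rho(J)$, like $\hr(J)$, is determined by the degrees. Our second application shows that neither is true. In it $\eps=4$ and $\gcd(d_3,d_4)=3$, so the bound on $\eps$ in Corollary \ref{cor:formula}(3) cannot be raised by one.

\begin{prop}\label{prop:forms}
Let $J_1,J_2\subset k[x,y,z]$ be the specializations of $I_{4,2}$ by
\[
x^3,\ y^3,\ z^3,\ x^6+y^6+z^6\qquad\text{and}\qquad x^3,\ y^3,\ z^3,\ x^6+y^6+z^6+xyz^4,
\]
respectively. Both sequences meet properly, but $\rho(J_1)=10/7$ and $\rho(J_2)=16/11$.
\end{prop}

\begin{proof}
Neither sextic vanishes at a coordinate point, so the forms meet properly. Let $J_0$ be the specialization by $x,y,z,x^2+y^2+z^2$. Cubing the variables is a faithfully flat homomorphism. By Theorem \ref{thm:spec} it extends the ordinary and symbolic powers of $J_0$ to those of $J_1$. So $\rho(J_1)=\rho(J_0)=10/7$.

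Let $f_1,\ldots,f_4$ be the second sequence and $F=f_1f_2f_3f_4$. Then $F^8\in J_2^{(16)}$. We claim that $F^8\notin J_2^{11}$. Otherwise
\[
F^8=\sum_{u\in\mathcal B_{11}}g_uf^u,
\]
where $g_u$ is a form of degree $21-3u_4$. Only terms with $u_4\le7$ and $u_3\le11$ occur, so $u_1+u_2\ge15$. Put $\fa=(f_1,f_2)$. The associated graded ring of $\fa$ is a polynomial ring $(R/\fa)[Y_1,Y_2]$, and $f_3,f_4$ are nonzerodivisors on $R/\fa$.

The terms with $u_1+u_2=15$ have $(u_3,u_4)=(11,7)$ and constant coefficients. Since $F^8\in\fa^{16}$, these constants are zero. The terms with $u_1+u_2=16$ have $(u_3,u_4)=(10,7)$ or $(11,6)$. Compare the coefficients of $Y_1^8Y_2^8$ in $\fa^{16}/\fa^{17}$, and cancel $f_3^8f_4^6$. This gives
\[
f_4^2\in(f_1,\ f_2,\ f_3^2f_4,\ f_3^3)=(x^3,y^3,z^9).
\]
But $f_4^2\equiv x^2y^2z^8\not\equiv0$ modulo this ideal. The claim follows, so $\rho(J_2)\ge16/11$.

For the reverse inequality, suppose $J_2^{(m)}\not\subseteq J_2^r$ and $m/r>10/7$. Then $r\ge2$. We have $\lambda_3=(3,3,3,6)$ and $\lambda_4=(6,6,3,6)$. First,
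\[
\alpha_3(m)-r\,\alpha_3(1)\ge\tfrac{15}{2}m-9r>\tfrac{12}{7}r>3,
\]
so this integer is at least $\eps=4$. By Theorem \ref{thm:cont} we must have $\alpha_4(m)-r\,\alpha_4(1)<4$. By \eqref{eq:alpha}, this difference is $\frac32(7m-10r)$ for even $m$, and $\frac32(7m-10r)+\frac92$ for odd $m$. Hence $m$ is even and $7m-10r=2$. So $r\equiv4\pmod7$. The pair $(m,r)=(6,4)$ is excluded by Lemma \ref{lem:small}. Therefore $r\ge11$ and $m/r=10/7+2/(7r)\le16/11$.
\end{proof}

As a third application we determine how far the resurgence of a uniform matroid ideal can drop. Here the forms need not meet properly.

\begin{thm}\label{thm:four}
The ideal $J$ of any hypersurface configuration of codimension $c$, where $2\le c<s$, satisfies
\[
\frac14\cdot\frac{c(s-c+1)}{s}<\rho(J)\le\frac{c(s-c+1)}{s}.
\]
The constant $1/4$ cannot be replaced by a larger one.
\end{thm}

\begin{proof}
The upper bound is in \cite{GHMN} and follows from Lemma \ref{lem:small}. For the lower bound, restrict the forms to a general linear subspace $\PP^c$, on which they meet properly. By Theorem \ref{thm:spec}, each containment for $J$ gives the same containment for the restricted ideal. So we may assume $n=c$ and use Corollary \ref{cor:formula}.

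Let $\max\{1,c+2-q\}\le h\le c$ and $j=q+h-1$, so that $c<j\le s$. The $j$ smallest entries of $\lambda_j$ are $d_{c+1},\ldots,d_{j-1}$ and $c+1$ copies of $d_j$. Thus $\sigma_j(\lambda_j)\ge(c+1)d_j$ and $\sigma_q(\lambda_j)=\sigma_j(\lambda_j)-(h-1)d_j$. It follows that
\[
\rho(J)\ge\frac{h(c+2-h)}{c+1}.
\]
If $q>c/2$, take $h=\lceil c/2\rceil+1$ to get $\rho(J)\ge(c+3)/4$. If $q\le c/2$, take $h=c+2-q$ to get $\rho(J)>q/2$. Since $cq/s<\min\{c,q\}$, the lower bound follows.

To see that it is optimal, take general forms on $\PP^c$ with $d_1=\cdots=d_c=1$ and $d_{c+i}=(cq)^i$. Then $\rho(J)=\Theta$. Distinct entries of $\lambda_j$ differ by a factor of at least $cq$, and only $d_j$ is repeated. Consider a ratio $h\sigma_q(\lambda_j)/\sigma_l(\lambda_j)$ with $l=q+h-1$. It is $1$ if $h=1$. It is at most $1$ if the $l$-th smallest entry exceeds the $q$-th smallest one. In the remaining case both entries equal $d_j$, and $\sigma_l(\lambda_j)\le(c+2)d_j$. The ratio is then at most $h(c+3-h)/(c+2)$. Hence
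\[
\rho(J)\le\frac{(c+3)^2}{4(c+2)}.
\]
Since $cq/s$ tends to $c$ as $s\to\infty$, it remains to let $c\to\infty$.
\end{proof}

Finally, no bound of this kind holds for all matroids, even if we only substitute linear forms.

\begin{thm}\label{thm:unbounded}
For every $c\ge2$ there are a matroid ideal $I$ of codimension $c$ and linear forms on $\PP^c$, any $c+1$ of them independent, such that the specialization $J$ satisfies
\[
\rho(I)\ge c/2\qquad\text{and}\qquad\rho(J)\le\sqrt{3c}.
\]
\end{thm}

\begin{proof}
Let $G$ be the complete graph on $c+1$ vertices, with edges numbered $1,\ldots,s$. Let $\Delta$ be its cographic matroid, consisting of the sets of edges whose removal leaves $G$ connected. The cobases are the spanning trees, and $G-U$ has $\nu(U)+1$ components. The circuits are the cuts $\delta(X)$, formed by the edges leaving a nonempty proper set $X$ of vertices.

We choose $f_1,\ldots,f_s\in k[x_0,\ldots,x_c]$ successively. Given $f_1,\ldots,f_{e-1}$, let $L_e$ be generated by the $f_C$ for all cuts $C\subseteq[e-1]$. Choose $d_e\ge1$ so large that
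\[
\mm^{d_e}(L_e^r)^{\sat}\subseteq L_e^r\quad\text{for }1\le r\le c.
\]
Let $f_e$ be a product of $d_e$ linear forms, chosen so that any $c+1$ or fewer of all the linear forms used so far are independent. The $f_e$ meet properly. Put $J=\ffi_*(I_\Delta)$.

We claim that if $\nu(U)=h\ge1$, then $f_U\in J^r$ for $r=\lceil h^2/(3c)\rceil$. This is clear for $h=1$, so let $2\le h\le c$. Put $e=\max U$ and $V=U\setminus\{e\}$. The graph $G-V$ has at least $h$ components; select $h$ of them. Let $\pp\ne\mm$ be a homogeneous prime. Call two selected components adjacent if they are joined by an edge $i$ of $G$ with $f_i\in\pp$. This defines a graph with $h$ vertices and at most $c$ edges. By Tur\'an's theorem it has an independent set of size at least $h^2/(2c+h)\ge h^2/(3c)$.

So there are pairwise nonadjacent components $X_1,\ldots,X_r$. Their cuts lie in $V$, and no edge $i$ with $f_i\in\pp$ belongs to two of these cuts. Thus $f_{\delta(X_1)}\cdots f_{\delta(X_r)}$ divides $f_V$ in $R_\pp$. As $\pp$ was arbitrary, $f_V\in(L_e^r)^{\sat}$. Therefore $f_U=f_ef_V\in L_e^r\subseteq J^r$, as claimed.

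Now $\lceil h^2/(3c)\rceil\ge\max\{1,h^2/(3c)\}\ge h/\sqrt{3c}$. By Lemma \ref{lem:gens} and the claim, $J^{(m)}\subseteq J^r$ whenever $m\ge r\sqrt{3c}$. So $\rho(J)\le\sqrt{3c}$.

Replace each edge $e$ of $G$ by $d_e$ parallel edges, and let $I$ be the Stanley-Reisner ideal of the cographic matroid of the resulting multigraph. It has codimension $c$, and $J$ is its specialization by the linear factors of the $f_e$. The product of all the variables lies in $I^{(c)}$. It does not lie in $I^2$, because any two cuts of a complete multigraph share an edge. Hence $\rho(I)\ge c/2$.
\end{proof}

\end{document}
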